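\documentclass[10pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Incidence bounds over general finite fields\\ without sumset estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones showed that $n$ points and $n$ lines in the plane over any finite field have $O(n^{\frac32-\frac1{12838}})$ incidences, provided that the points form a `strong antifield'. We give a short, self-contained proof, with a slightly weaker hypothesis and the exponent $\frac32-\frac1{10000}$. It uses no sum-product estimate, Balog--Szemer\'edi--Gowers theorem, Pl\"unnecke--Ruzsa inequality or covering lemma. Instead, one random choice and one double count produce a subfield directly from a configuration with too many incidences.
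\end{abstract}

\section*{Preliminary notation}
Throughout, $F$ is a finite field, and $f\ll g$ means that $f\le Cg$ for an absolute constant $C$.
\begin{itemize}
\item For $P\subseteq F\times F$, the set of first coordinates of points of $P$ is $A(P)$.
\item For $X,Y\subseteq F$ we put $X\cdot Y=\{xy:x\in X,\ y\in Y\}$.
\item For $T\subseteq F$ we put $R(T)=\left\{\frac{s-t}{u-v}:s,t,u,v\in T,\ u\neq v\right\}$.
\item A set $Q\subseteq F\times F$ is \textbf{$d$-covered in direction $t$} if it lies in a union of at most $d$ lines of gradient $t$. Vertical lines have gradient $\infty$.
\end{itemize}

\section{Introduction}

\subsection{Incidences}
Given a set $P$ of $n$ points and a set $L$ of $n$ lines in a plane, let $I(P,L)$ count the pairs $(u,l)\in P\times L$ with $u\in l$. Since two points lie on only one line, Cauchy--Schwarz gives $I(P,L)\ll n^{3/2}$. We are interested in conditions under which this improves to $I(P,L)\ll n^{3/2-\epsilon}$ for a fixed $\epsilon>0$.

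\subsection{Known bounds}
Over $\mathbb R$, Szemer\'edi and Trotter \cite{ST} obtained the optimal value $\epsilon=1/6$. Over prime fields the first saving came from the sum-product theorem of Bourgain, Katz and Tao \cite{BKT}. Helfgott and Rudnev \cite{HR} made it explicit, and Stevens and de Zeeuw \cite{SdZ} improved it greatly. Recently Lewko \cite{Lewko} used the polynomial method to prove that
\[
I(P,L)\ll n^{4/3}+n^2/p
\]
in every field of characteristic $p$. Miao and Xie \cite{MX} independently obtained this bound over $\mathbb F_p$; see also \cite{twopage}.

\subsection{Bounds over general finite fields}
These estimates give no saving when $n\ge p^2$, and so say nothing about large configurations over $\mathbb F_{2^k}$, for example. Here a hypothesis about subfields is unavoidable: if $G$ is a subfield, then the $|G|^2$ points and $|G|^2$ non-vertical lines of $G\times G$ have $|G|^3$ incidences.

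Jones \cite{Jones} gave such a hypothesis and obtained $\epsilon=1/12838$ under it. His proof combines the methods of \cite{HR} and of Katz and Shen \cite{KS}. It applies the Balog--Szemer\'edi--Gowers theorem to a family of graphs, and compares the resulting sets through a chain of Pl\"unnecke--Ruzsa and covering estimates. It then ends with three separate sum-product arguments. Mohammadi \cite{Mohammadi} used the same tools to get better exponents for Cartesian products. Lewko \cite[Appendix]{LewkoRes} derived another incidence theorem for general finite fields from the sum-product and Balog--Szemer\'edi--Gowers theorems.

\subsection{Results}
The hypothesis of \cite{Jones} is the following.

\begin{definition}[Strong antifields]\label{def:antifield}
Let $\lambda>0$. A set $A\subseteq F$ is a \textbf{$(1,\lambda)$-strong-antifield} if every subfield $G$ of $F$ satisfies both of these conditions:
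\begin{enumerate}
\item[(i)] $|A\cap(aG+b)|\le\max\{\lambda,|G|^{1/2}\}$ for all $a,b\in F$;
\item[(ii)] if $|G|\ge\lambda$, then $A$ meets fewer than $\frac12\max\{\lambda,|G|^{1/2}\}$ translates of $G$.
\end{enumerate}
A set $P\subseteq F\times F$ is a \textbf{$(2,\lambda)$-strong-antifield} if $A(P)$ is a $(1,\lambda)$-strong-antifield.
\end{definition}

\begin{theorem}\label{thm:main}
Let $F$ be a finite field, and let $P$ be a set of $n$ points and $L$ a set of $n$ lines in $F\times F$. If $P$ is a $(2,n^{2/5})$-strong-antifield, then $I(P,L)\ll n^{\frac32-\frac1{10000}}$.
\end{theorem}

The main theorem of \cite{Jones} is the bound $I(P,L)\ll n^{\frac32-\frac1{12838}}$ for $(2,\gamma n^{2560/6419})$-strong-antifields, where $\gamma$ is some absolute constant. Both conditions of Definition \ref{def:antifield} become weaker as $\lambda$ grows, and $2560/6419<2/5$. So Theorem \ref{thm:main} contains that result, with $\gamma=1$. We have chosen the exponents for ease of arithmetic.

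\section{Structure for proving Theorem \ref{thm:main}}
Since $I(P,L)\le n^2$, we may assume from now on that $n$ exceeds a large absolute constant. We fix
\[
d=\lceil n^{0.4999}\rceil
\]
and show that $I(P,L)\le(2d+1)n$. The proof has two components.

\subsection{The first component: Using the antifield condition}
Definition \ref{def:antifield} is used only through the next lemma. This is in essence a special case of Jones's cross-ratio lemma \cite{Jones}, and we prove it directly.

\begin{lemma}\label{lem:antifield}
Let $A$ be a $(1,\lambda)$-strong-antifield and let $x_0\in F$. Suppose that $T\subseteq F\setminus\{0\}$ has $|T|>\max\{\lambda,1\}$, and that $x_0+1/t\in A$ for all $t\in T$. If $R(T)$ is a subfield of $F$, then $|R(T)|\ge|T|^2$.
\end{lemma}

\subsection{The second component: Finding a subfield}
If there are many incidences, then sending one line of $L$ to infinity turns its points into directions in which much of $P$ is $d$-covered. We arrange that \emph{every} choice of ten directions works simultaneously.

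\begin{proposition}\label{prop:directions}
Suppose that $|P|=|L|=n$ and $I(P,L)>(2d+1)n$. Then there are $x_0\in F$, $T\subseteq F\setminus\{0\}$ and $P^*\subseteq F\times F$ such that:
\begin{enumerate}
\item[(a)] $x_0+1/t\in A(P)$ for all $t\in T$;
\item[(b)] $|T|\ge n^{0.419}$ and $|P^*|\le n$;
\item[(c)] for any ten or fewer elements of $T$, some $Q\subseteq P^*$ with $|Q|\ge d^{2-1/40}$ is $d$-covered in each of these directions and in direction $\infty$.
\end{enumerate}
\end{proposition}

Because (c) has no exceptional tuples, it leads to exact algebraic structure, with no need to pass to further subsets of $T$. This step replaces all the additive combinatorics in \cite{Jones}.

\begin{proposition}\label{prop:field}
If $T\subseteq F$ and $P^*\subseteq F\times F$ satisfy (b) and (c), then $R(T)$ is a subfield of $F$ and $|R(T)|<|T|^2$.
\end{proposition}

\paragraph{Proving Theorem \ref{thm:main} from the propositions}
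Suppose that $I(P,L)>(2d+1)n$, and take $x_0$ and $T$ from Proposition \ref{prop:directions}. Then $|T|>n^{2/5}$, and by Proposition \ref{prop:field} the set $R(T)$ is a subfield with fewer than $|T|^2$ elements. In view of (a), this contradicts Lemma \ref{lem:antifield}. Hence $I(P,L)\le(2d+1)n\ll n^{1.4999}$. \qed

\subsection{The rest of this paper}
The remaining sections supply the proofs. They quote no result beyond H\"older's inequality, but they draw on the following ideas.
\begin{itemize}
\item Section \ref{sec:antifield} proves Lemma \ref{lem:antifield}, by a cross-ratio computation as in \cite{Jones}.
\item Section \ref{sec:directions} proves Proposition \ref{prop:directions}. Pruning followed by a projective transformation goes back to \cite{BKT}. The selection of $T$ is the basic dependent random choice argument; see Fox and Sudakov \cite{FS}.
\item Section \ref{sec:count} proves a counting lemma. Its method, which is to count configurations and then reconstruct them from a few projections, is that of Katz and Tao's work on arithmetic projections \cite{KT}.
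\item Section \ref{sec:field} proves Proposition \ref{prop:field}. The use of $R(T)$ and its closure properties comes from the sum-product literature \cite{BKT,KS}. Our closure criterion resembles one of Li and Roche-Newton \cite{LRN}.
\end{itemize}

\section{Proving Lemma \ref{lem:antifield}}\label{sec:antifield}
Translating $A$, we may take $x_0=0$. Suppose that $G=R(T)$ is a subfield with $|G|<|T|^2$, so that $|T|>\max\{\lambda,|G|^{1/2}\}$. Since $G$ contains an affine copy of $T$, we have $|G|\ge|T|>\lambda$. So by (ii), $A$ meets fewer than $|T|/2$ translates of $G$. There are therefore distinct $t_1,t_2,t_3\in T$ whose reciprocals lie in one translate, and then
\[
\frac{t_3}{t_2}=\frac{t_3-t_1}{t_2-t_1}\cdot\frac{1/t_1-1/t_2}{1/t_1-1/t_3}\in G.
\]
It follows that every $t\in T$ satisfies
\[
\frac{t}{t_2}=1+\frac{t-t_2}{t_3-t_2}\left(\frac{t_3}{t_2}-1\right)\in G.
\]
Thus all $|T|$ reciprocals $1/t$ lie in $A\cap t_2^{-1}G$, contrary to (i). \qed

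\section{Proof of Proposition \ref{prop:directions}}\label{sec:directions}

\paragraph{Choosing a line}
Discard the vertical lines of $L$, losing at most $n$ incidences. Then repeatedly discard any point or line that has at most $d$ remaining incidences, losing at most $2dn$ more. Some incidences survive, and each surviving point or line has at least $d+1$ of them.

Fix a surviving line $\ell$ and a set $U$ of $d$ surviving points on it. For each $u\in U$, choose $d$ surviving lines through $u$ other than $\ell$, and let $P_u$ be the set of points of $P\setminus\ell$ on these lines. Then $|P_u|\ge d^2$.

\paragraph{Choosing points on the line}
Call an $11$-element set $B\subseteq U$ \textbf{bad} if $\left|\bigcap_{u\in B}P_u\right|<d^{2-1/40}$. Pick $400$ points independently and uniformly from the original set $P$, and let $U'$ consist of those $u\in U$ for which $P_u$ contains all of them.

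Put $\alpha=(d^2/n)^{400}$. The expected size of $U'$ is at least $\alpha d$, and the expected number of bad subsets of $U'$ is at most
\[
\binom{d}{11}\left(\frac{d^{2-1/40}}{n}\right)^{400}=\binom d{11}\frac{\alpha}{d^{10}}\le\frac{\alpha d}{2}.
\]
So for some outcome $|U'|$ exceeds the number of its bad subsets by at least $\alpha d/2$. Deleting a point from each bad subset leaves a set $W\subseteq U$ with no bad subset and with
\[
|W|\ge\tfrac12\alpha d\ge\tfrac12n^{0.4999-0.08}\ge n^{0.419}+1.
\]

\paragraph{Sending the line to infinity}
Let $x_0$ be the first coordinate of some point of $W$, and let $\ell$ have equation $y=mx+k$. In the coordinates $(x-x_0,\,y-mx-k)$, the line $\ell$ is the $x$-axis and $W$ contains the origin. Set
\[
T=\{1/w:(w,0)\in W,\ w\ne0\},\qquad \tau(x,y)=\left(\frac xy,\frac1y\right),\qquad P^*=\tau(P\setminus\ell).
\]
Then (a) and (b) hold.

The map $\tau$ is injective off $\ell$. A line through $(w,0)$ other than $\ell$ has an equation $x=w+cy$, and $\tau$ carries its points off $\ell$ into the line $x=wy+c$. So for $u=(w,0)\in W$, the set $\tau(P_u)$ is $d$-covered in direction $1/w$, where $1/0=\infty$.

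Given at most ten elements of $T$, choose an $11$-element set $B\subseteq W$ containing the corresponding points and the origin. As $B$ is not bad, $Q=\tau\left(\bigcap_{u\in B}P_u\right)$ satisfies (c). \qed

\section{A lemma for proving Proposition \ref{prop:field}}\label{sec:count}
Write $E(Q,z)$ for the number of ordered pairs of points of $Q$, not necessarily distinct, that lie on a common line of gradient $z$. The next lemma makes $E(Q,z)$ large whenever $z$ is tied by a suitable identity to directions in which $Q$ is $d$-covered.

\begin{lemma}\label{lem:count}
Let $a_i,b_i,c_i\in F$, for $1\le i\le5$, satisfy
\begin{equation}\label{eq:identity}
\prod_{i=1}^5(a_i-b_i)=\prod_{i=1}^5(a_i-c_i)\ne0.
\end{equation}
Let $Q\subseteq F\times F$ be $d$-covered in each of the directions $\infty,a_1,\dots,a_5,b_1,\dots,b_5,c_1,\dots,c_4$. If $|Q|=2\delta d^2$ with $\delta>0$, then $E(Q,c_5)\ge\delta^{26}d^3$.
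\end{lemma}

\begin{proof}
Put $r=2E(Q,c_5)/|Q|$, and let $Q'$ be the set of points of $Q$ whose line of gradient $c_5$ contains at most $r$ points of $Q$. By averaging, $|Q'|\ge|Q|/2=\delta d^2$.

A \textbf{grid} is a tuple $(x_1,\dots,x_5,u_1,\dots,u_5)\in F^{10}$ such that
\[
q_{ij}:=(x_j,\,a_ix_j+u_i)\in Q'\qquad\text{for all }1\le i,j\le5.
\]
In other words, five vertical lines meet five lines of gradients $a_1,\dots,a_5$ in points of $Q'$, with repetitions allowed. We bound the number $N$ of grids from both sides.

\emph{Lower bound.} Let $f(x)$ count the points of $Q'$ with first coordinate $x$. For $u\in F^5$, let $g(u)$ count the $x$ such that $(x,a_ix+u_i)\in Q'$ for every $i$. By the covering hypothesis, the supports of $f$ and $g$ have sizes at most $d$ and $d^5$. Two applications of H\"older's inequality give
\[
\sum_ug(u)=\sum_xf(x)^5\ge\frac{|Q'|^5}{d^4}\ge\delta^5d^6,
\qquad
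N=\sum_ug(u)^5\ge\frac{(\delta^5d^6)^5}{d^{20}}=\delta^{25}d^{10}.
\]

\emph{Upper bound.} Read indices modulo $5$, and attach to each grid the numbers
\[
\beta_i=u_i+(a_i-b_i)x_i,\qquad\gamma_i=u_i+(a_i-c_i)x_{i+1}.
\]
These are the $y$-intercepts of the line of gradient $b_i$ through $q_{ii}$ and of the line of gradient $c_i$ through $q_{i,i+1}$. So the nine numbers other than $\gamma_5$ can be chosen in at most $d^9$ ways. Fix them. Eliminating $u_i$ gives
\begin{equation}\label{eq:step}
x_{i+1}=\frac{a_i-b_i}{a_i-c_i}\,x_i+\frac{\gamma_i-\beta_i}{a_i-c_i}\qquad(1\le i\le5).
\end{equation}
Substitute each of these equations into the next. By \eqref{eq:identity} the five multipliers have product $1$, so we obtain
\[
x_1=x_1+\kappa+\frac{\gamma_5}{a_5-c_5},
\]
where $\kappa$ is determined by the nine fixed numbers. Hence $\gamma_5$ is determined too.

The point $q_{51}\in Q'$ thus lies on a known line of gradient $c_5$, which leaves at most $r$ choices for $x_1$. After that, \eqref{eq:step} determines $x_2,\dots,x_5$, and the $\beta_i$ determine the $u_i$. So $N\le rd^9$.

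Comparing the two bounds gives $r\ge\delta^{25}d$, and so $E(Q,c_5)=r\delta d^2\ge\delta^{26}d^3$.
\end{proof}

\section{Proof of Proposition \ref{prop:field}}\label{sec:field}
Let $Z$ be the set of $z\in F$ for which at least $n^{1.17}$ ordered pairs of distinct points of $P^*$ span a line of gradient $z$. There are at most $n^2$ pairs altogether, so by (b),
\begin{equation}\label{eq:few}
|Z|\le n^{0.83}<|T|(|T|-1).
\end{equation}

Write $R=R(T)$ and
\[
S=\left\{\frac{a-c}{a-b}:a,b,c\in T,\ a\ne b\right\}.
\]
Then $1\in S$. Also $R\subseteq S\cdot S\cdot S$, because for $s,t,u,v\in T$ with $u\ne v$ and any $w\in T\setminus\{s,u\}$ we have
\begin{equation}\label{eq:three}
\frac{s-t}{u-v}=\frac{s-t}{s-w}\cdot\frac{w-s}{w-u}\cdot\frac{u-w}{u-v}.
\end{equation}

\paragraph{Producing elements of $Z$}
We claim that
\begin{equation}\label{eq:popular}
a+\frac{b-a}{\sigma}\in Z\qquad\text{for all nonzero }\sigma\in R\cdot S\text{ and all distinct }a,b\in T.
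\end{equation}
Indeed, by \eqref{eq:three} we can write $\sigma=\prod_{i=1}^4\frac{a_i-c_i}{a_i-b_i}$ using at most $5+3=8$ different elements of $T$. Put $z=a+(b-a)/\sigma$ and $(a_5,b_5,c_5)=(a,b,z)$. Then $\frac{a_5-c_5}{a_5-b_5}=\frac1\sigma$, so \eqref{eq:identity} holds.

Apart from $c_5$, the $a_i,b_i,c_i$ take at most ten values, all in $T$. So (c) supplies a set $Q\subseteq P^*$ to which Lemma \ref{lem:count} applies, with $\delta\ge\frac12d^{-1/40}$. The number of ordered pairs of distinct points of $Q$ that span a line of gradient $z$ is therefore
\[
E(Q,z)-|Q|\ge2^{-26}d^{2.35}-n\ge n^{1.17},
\]
since $2.35\times0.4999>1.174$. This proves \eqref{eq:popular}.

\paragraph{$R$ is a field}
Fix a nonzero $\sigma\in R\cdot S$. By \eqref{eq:few} and \eqref{eq:popular}, two different pairs $(a,b)$ and $(a',b')$ give the same element of $Z$. This says that
\[
(\sigma-1)(a-a')=b'-b.
\]
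As the pairs differ, we must have $a\ne a'$, and so $\sigma\in1+R$. Also $0\in1+R$, since $-1\in R$. Thus
\[
R\subseteq R\cdot S\subseteq1+R.
\]
The outer sets have the same finite size, so all three are equal.

From $R\cdot S=R$ and $R\subseteq S\cdot S\cdot S$ we see that $R$ is closed under multiplication. By its definition, $R$ contains $0$ and $\pm1$ and the reciprocal of each of its nonzero elements. It is closed under addition because $1+R=R$ and $x+y=x(1+y/x)$ for $x\ne0$. So $R$ is a subfield of $F$.

\paragraph{$R$ is small}
Fix distinct $a,b\in T$. By \eqref{eq:popular}, the map $\sigma\mapsto a+(b-a)/\sigma$ is an injection from $R\setminus\{0\}$ into $Z$. Hence $|R|\le|Z|+1<|T|^2$ by \eqref{eq:few}. This proves Proposition \ref{prop:field}, and with it Theorem \ref{thm:main}. \qed

\end{document}
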